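\documentclass[12pt,oneside]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newcommand{\mD}{\mathbb D}
\newcommand{\mR}{\mathbb R}
\newcommand{\mH}{\mathbb H}
\newcommand{\tX}{\tilde X}
\newcommand{\pinf}{\partial^\infty}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]

\title{A short proof of the branching theorem for hyperbolic P-manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lafont showed that, for a simple, thick hyperbolic P-manifold, the branching
points in the boundary at infinity of the universal cover are exactly the limit
points of the lifts of the branching locus. We give a short proof, the same in
every dimension. Away from these limit points, geodesic projection to a link is
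locally injective on each embedded top-dimensional disk, and invariance of
domain then rules out branching.
\end{abstract}

\section{Introduction.}

This paper gives a new proof of the main theorem of Lafont [5]. That theorem
recognizes the singular set of a simple, thick hyperbolic P-manifold from the
topology of the boundary at infinity, and it underlies Mostow and
quasi-isometry rigidity for these spaces. The existing proof rests on a strong
form of Jordan separation for non-injective maps, combined with an analysis of a
Sierpinski carpet. We need neither. The only topological tools in our proof are
the Jordan-Brouwer separation theorem and invariance of domain.

The present section contains the definitions, the statement, and a comparison
with earlier work. Section 2 contains the whole proof. Section 3 recalls how the
theorem leads to rigidity, and section 4 makes two remarks on the hypotheses.

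\vskip 10pt
\centerline{\bf Acknowledgments.}
\vskip 5pt

Several ingredients are Lafont's. From [5] we take the idea of projecting a
tripod to the link of a point, the proof of the easy implication
(Proposition 2.1 below), and the diameter estimate in Lemma 2.2 (see also [9]).
The closest precedent for our main step is Claim 4 in each of [5] and [6]. There
the trace of a limit sphere on the tripod is treated as a separating copy of a
subset of $S^{n-2}$, in order to locate the image of the spine. A related count
for $n=2$ occurs in [7, Proposition 3.1]. What we add is the local injectivity
statement, Proposition 2.2, which makes the rest of those arguments unnecessary.

\subsection{Hyperbolic P-manifolds.}

Only simple P-manifolds occur in the theorem, so we define these directly.
Throughout, $n\geq 2$.

\begin{Def}
A {\it simple hyperbolic P-manifold} of dimension $n$ is a connected space $X$
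assembled from:
\begin{itemize}
\item a closed, possibly disconnected, hyperbolic $(n-1)$-manifold $X_{n-1}$,
the {\it branching locus} (a union of circles if $n=2$);
\item finitely many compact connected hyperbolic $n$-manifolds with totally
geodesic boundary, the {\it chambers}.
\end{itemize}
Each boundary component of each chamber is glued by an isometry onto a component
of $X_{n-1}$. We call $X$ {\it thick} if every component of $X_{n-1}$ receives
at least three boundary components.
\end{Def}

In [5] the chambers are also orientable, which we do not need. From now on $X$
is simple and thick, and $\tX$ is its universal cover. A {\it wall} is a
component of the pre-image of $X_{n-1}$ in $\tX$.

By the standard gluing and Cartan-Hadamard theorems [2, Chapters II.11 and
II.4], $\tX$ is a proper $CAT(-1)$ space in which the walls and the lifts of
chambers are closed and convex. Each wall is isometric to $\mH^{n-1}$, and a
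bounded set meets only finitely many walls. The construction of $X$ gives the
following {\it local model}.
\begin{itemize}
\item A point on no wall has a neighborhood isometric to a ball in $\mH^n$.
\item A point on a wall $B$ has a neighborhood made of hyperbolic half-balls
centered at that point and glued along their flat faces, one for each lifted
chamber containing $B$. Any two of them together form a convex set isometric to
a ball in $\mH^n$.
\end{itemize}

We write $Z=\pinf\tX$ for the boundary at infinity. If $C\subset\tX$ is closed
and convex, then $\pinf C$ is a closed subspace of $Z$. Moreover $C$ contains
every geodesic ray from a point of $C$ to a point of $\pinf C$, and every
geodesic line with both ends in $\pinf C$. For a wall $B$, we call
$\pinf B\cong S^{n-2}$ a {\it wall sphere}.

Let $\mD^k$ be the closed $k$-disk and $\mD^k_\circ$ its interior (both are a
point if $k=0$).

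\begin{Def}
Let $T$ be the union of three arcs with one common endpoint $*$ and no other
intersections. The {\it tripod} $T\times\mD^{n-2}$ is the union of three
{\it closed leaves}, one for each arc, which meet along the {\it spine}
$*\times\mD^{n-2}$. A point $p\in Z$ is {\it $(n-1)$-branching} if
$p\in f(*\times\mD^{n-2}_\circ)$ for some topological embedding
$f:T\times\mD^{n-2}\rightarrow Z$.
\end{Def}

\subsection{Statement of the result, outline of the proof.}

\begin{Thm}[Lafont]
Let $X$ be a simple, thick hyperbolic P-manifold of dimension $n\geq 2$. A point
$p\in\pinf\tX$ is $(n-1)$-branching if and only if it lies on a wall sphere,
that is, if and only if $p=\gamma(\infty)$ for a geodesic ray $\gamma$ contained
in a lift of $X_{n-1}$.
\end{Thm}

The case $n=3$ is Theorem 1.1 of [5], where the general statement was
conjectured. Lafont proved it for $n\geq 3$ in [6] and for $n=2$ in [7]; see the
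survey [8], and [9] for variable curvature.

These proofs treat separately the rays that end up in one chamber and the rays
that cross infinitely many. In the first case they compose an embedded tripod
with the projection $\pi:Z\rightarrow S^{n-1}$ to a link, and look for a double
point at a place where $\pi$ is one-to-one. For $n\geq 3$, finding it takes
Sierpinski's theorem on continua and strong Jordan separation. The latter is
derived from the Schoenflies theorem in [5], and from Alexander duality and the
taming theorems of Bing, Ancel and Cannon in [6] and in its later generalization
[10].

We show instead that near a point $p$ on no wall sphere the composite has no
double points at all. Two points with the same projection lie behind a common
wall, on two different sides of it. If they are close to $p$, the wall sphere
and both of these sides are small. A disk through the two points then has two
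bounded regions cut out of it by a copy of a subset of $S^{n-2}$, which the
Jordan-Brouwer theorem forbids. Since any two points of a tripod lie in a disk,
a neighborhood of $p$ in the tripod would inject into $S^{n-1}$, contrary to
invariance of domain. No distinction between types of rays is needed.

\section{The main theorem.}

We first describe how a wall divides $\tX$. Let $G$ be the graph with a vertex
for each wall and each lifted chamber, and an edge for each inclusion of a wall
in a lifted chamber. Map $\tX$ onto $G$ by sending each wall to its vertex, a
thin collar of each boundary component of a lifted chamber to the corresponding
edge, and the remainder of each lifted chamber to its vertex. Every loop in $G$
is homotopic to the image of a loop in the simply connected space $\tX$, so $G$
is a tree.

For a wall $B$, the pre-images of the components of $G-\{B\}$ partition $\tX-B$
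into finitely many open sets, one for each lifted chamber containing $B$. The
union of $B$ with one of these sets is called a {\it side} of $B$. For a side
$H$ of $B$, put
$$H^*=\pinf H-\pinf B.$$

\begin{Lem}
The sides of a wall $B$ are closed and convex. Their boundaries at infinity
cover $Z$, and any two of these meet exactly in $\pinf B$. Consequently the sets
$H^*$ are open in $Z$ and partition $Z-\pinf B$.
\end{Lem}

\begin{proof}
A side is closed because its complement is a union of open sets. A geodesic that
leaves a side and comes back must do both through $B$, which is impossible as
$B$ is convex. Now represent the points of $Z$ by rays from a point of $B$. Such
a ray either lies in $B$, or leaves $B$ never to return and so lies in exactly
one side. This proves the second assertion. Finally, the complement of $H^*$ is
the union of the finitely many closed sets $\pinf H'$, where $H'$ runs over the
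other sides of $B$.
\end{proof}

This is enough for the easy implication.

\begin{Prop}
Every point of a wall sphere is $(n-1)$-branching.
\end{Prop}

\begin{proof}
Let $p\in\pinf B$. By thickness, $B$ has three distinct sides $H_1,H_2,H_3$.
Build $E_i\subset H_i$ as follows. Start with the lifted chamber of $H_i$
containing $B$, attach exactly one more lifted chamber along each of its other
walls, and repeat this at every newly exposed wall. The chambers and walls used
span a subtree of $G$. Hence the closed set $E_i$ is convex, since a geodesic
leaving it could only return through the same wall.

By the local model, $E_i$ is a complete, simply connected hyperbolic manifold
with totally geodesic boundary $B$. Its double is therefore $\mH^n$, and $E_i$
is a half-space. So $\pinf E_i$ is an $(n-1)$-disk bounded by $\pinf B$, and by
Lemma 2.1 these three disks meet pairwise only in $\pinf B$. Collars of
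$\pinf B$ in the three disks form an embedded copy of $T\times\pinf B$. Restrict
the second factor to an $(n-2)$-disk centered at $p$.
\end{proof}

For the converse we quote two classical theorems.
\begin{itemize}
\item {\bf Invariance of domain} [4, Theorem 2B.3]. A continuous injection from
an open subset of $\mR^m$ to $S^m$ has open image.
\item {\bf Jordan-Brouwer separation} (a case of Alexander duality; see
[3, \S 5]). If two compact subsets of $\mR^m$, $m\geq 2$, are homeomorphic, then
their complements have the same number of components.
\end{itemize}
We use the second in this form, for $m\geq 1$:
\begin{quote}
(J) {\it If a compact set $K\subset\mR^m$ is homeomorphic to a subset of
$S^{m-1}$, then $\mR^m-K$ has at most one bounded component.}
\end{quote}
Indeed, for $m\geq 2$ a closed subset of the round sphere has at most two
complementary components in $\mR^m$, and one component of $\mR^m-K$ is
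unbounded. For $m=1$, the set $K$ has at most two points.

\vskip 5pt

Fix a point $x\in\tX$ on no wall, and $\epsilon>0$ so small that the closed
$\epsilon$-ball about $x$ meets no wall. For $a\in Z$, let $\gamma_a$ be the
unit speed ray from $x$ to $a$. Setting $\pi(a)=\gamma_a(\epsilon)$ defines a
continuous map
$$\pi:Z\longrightarrow S^{n-1}$$
to the $\epsilon$-sphere about $x$. Call a side of a wall {\it outer} if it does
not contain $x$.

We give $Z$ the visual metric $d_\infty$ based at $x$ (see [1, \S 2.5] and
[2, Chapter III.H.3]). It induces the usual topology, and there is a constant
$A$ such that
$$d_\infty(a,b)\leq A\,e^{-d(x,\gamma_{ab})},$$
where $\gamma_{ab}$ is the geodesic line joining $a\neq b$.

\begin{Lem}
For each $r>0$, only finitely many walls have an outer side $H$ with
$\operatorname{diam}\pinf H\geq r$.
\end{Lem}

\begin{proof}
Let $H$ be an outer side of $B$. A line joining two points of $\pinf H$ lies in
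$H$, and every path from $x$ to $H$ meets $B$. Hence
$\operatorname{diam}\pinf H\leq A\,e^{-d(x,B)}$. Each ball about $x$ meets only
finitely many walls.
\end{proof}

\begin{Lem}
If $a\neq b$ and $\pi(a)=\pi(b)$, then some wall $B$ has two distinct outer
sides $H_a$, $H_b$ with $a\in H_a^*$ and $b\in H_b^*$.
\end{Lem}

\begin{proof}
Since geodesics are unique, $\gamma_a$ and $\gamma_b$ agree on an interval
$[0,t]$ with $t\geq\epsilon$, and nowhere else. Geodesics in a hyperbolic ball
do not fork, so $z=\gamma_a(t)$ lies on a wall $B$.

Consider the first point at which $\gamma_a$ meets $B$. Near this point the ray
consists of an incoming radius, not contained in $B$, and an outgoing radius. It
thus lies in the union of two half-balls of the local model, and is a diameter
of the hyperbolic ball they form. So it crosses $B$ from the side containing $x$
into an outer side $H_a$, and the outgoing radius is determined by the incoming
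one and by $H_a$. By convexity of $B$ the ray never meets $B$ again. The
crossing point is therefore $z$, and $a\in\pinf H_a$. Also $a\notin\pinf B$,
because the ray from $z$ to $a$ is not contained in $B$.

In the same way $\gamma_b$ crosses at $z$ into an outer side $H_b$, and
$b\in H_b^*$. The two rays have the same incoming radius at $z$ and different
outgoing radii, so $H_a\neq H_b$.
\end{proof}

We come to the main step. For a subspace $D\subset Z$ homeomorphic to
$\mD^{n-1}$, write $D_\circ$ and $\partial D$ for its interior and boundary as a
disk.

\begin{Prop}
Let $D\subset Z$ be an embedded closed $(n-1)$-disk, and let $p\in D_\circ$ lie
on no wall sphere. Then $p$ has an open neighborhood $N$ in $Z$ such that $\pi$
is injective on $D\cap N$.
\end{Prop}

\begin{proof}
Choose $r>0$ with $d_\infty(p,\partial D)>2r$. Call a wall {\it big} if it has
an outer side $H$ with $\operatorname{diam}\pinf H\geq r$. By Lemma 2.2 there
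are finitely many big walls. As $p$ is on no wall sphere, Lemma 2.1 shows that
each big wall has a side $H$ whose open set $H^*$ contains $p$. Let $N$ be the
intersection of these finitely many open sets with the open $r$-ball about $p$.

Suppose that $a,b\in D\cap N$ are distinct and $\pi(a)=\pi(b)$, and take
$B,H_a,H_b$ from Lemma 2.3. Since $N$ meets both $H_a^*$ and $H_b^*$, the wall
$B$ is not big. Thus $\pinf H_a$ and $\pinf H_b$ have diameter less than $r$.
Each contains a point within $r$ of $p$, so both miss $\partial D$. It follows
that
$$C_a=D\cap\pinf H_a,\qquad C_b=D\cap\pinf H_b,\qquad
K=C_a\cap C_b=D\cap\pinf B$$
are compact subsets of $D_\circ$, which we identify with $\mR^{n-1}$.

The set $C_a-K=D\cap H_a^*$ is bounded, and is both open and closed in
$\mR^{n-1}-K$. It therefore contains the component of $a$ in $\mR^{n-1}-K$.
Likewise the disjoint bounded set $C_b-K$ contains the component of $b$. So
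$\mR^{n-1}-K$ has at least two bounded components. But $K$ is a subset of
$\pinf B\cong S^{n-2}$, and this contradicts (J).
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
One implication is Proposition 2.1. For the other, suppose that $p$ lies on no
wall sphere and is $(n-1)$-branching. Let $Y\subset Z$ be an embedded tripod
with $p$ in the interior of its spine, and let $L_1,L_2,L_3$ be its closed
leaves. For $i\neq j$, the union $D_{ij}=L_i\cup L_j$ is a closed $(n-1)$-disk
with $p$ in its interior. Applying Proposition 2.2 to these three disks, we get
an open neighborhood $N$ of $p$ such that $\pi$ is injective on each
$D_{ij}\cap N$. Any two points of $Y$ lie in a common $D_{ij}$, so $\pi$ is
injective on $Y\cap N$.

By invariance of domain, $U=\pi\big((D_{12})_\circ\cap N\big)$ is an open
neighborhood of $\pi(p)$ in $S^{n-1}$. Since $p$ is a limit of points of
$L_3-D_{12}$, one of these points lies in $N\cap\pi^{-1}(U)$. It has the same
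image as a point of $D_{12}\cap N$, contradicting injectivity on $Y\cap N$.
\end{proof}

\section{Application: rigidity.}

Theorem 1.1 enters Lafont's rigidity theorems through the following consequence
[8, Theorem 2.1]. We recall his deduction of it.

\begin{Cor}
Let $X$ and $X'$ be simple, thick hyperbolic P-manifolds of dimension $n\geq 3$.
Every homeomorphism $h:\pinf\tX\rightarrow\pinf\tX'$ maps each wall sphere onto
a wall sphere.
\end{Cor}

\begin{proof}
The branching locus is compact, so distinct walls are a positive distance apart.
Asymptotic rays in a $CAT(-1)$ space come arbitrarily close to each other. Hence
the countably many wall spheres in each boundary are pairwise disjoint. By
Theorem 1.1, $h$ maps the union of the wall spheres onto the union of the wall
spheres. Sierpinski's theorem [11] says that a compact connected metric space
has no countable partition into two or more non-empty closed sets. Wall spheres
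are connected for $n\geq 3$, so $h$ maps each one into a single wall sphere. The
same holds for $h^{-1}$, and the claim follows.
\end{proof}

The passage from here to Mostow rigidity and quasi-isometry rigidity is carried
out in [5, section 3] and [6], and we do not repeat it. It makes no further use
of strong Jordan separation, so those results no longer depend on that theorem.

\section{Concluding remarks.}

The hypothesis on $p$ in Proposition 2.2 cannot be dropped. Take half-spaces
$E_1,E_2$ in two outer sides of a wall $B$, as in Proposition 2.1. Then
$\pinf E_1\cup\pinf E_2$ is an embedded $(n-1)$-sphere, and $\pi$ identifies
points that are mirror images across $\pinf B$. So $\pi$ is not locally
injective on this sphere at any point of $\pinf B$.

Thickness was needed only for Proposition 2.1. If some walls have just two
sides, the remaining arguments still show that every $(n-1)$-branching point
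lies on a wall sphere.

\section{Bibliography.}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}

\item Bourdon, M. {\it Structure conforme au bord et flot g\'eod\'esique d'un
$CAT(-1)$-espace}. Enseign. Math. (2) 41 (1995), pp. 63--102.

\item Bridson, M.R. \& Haefliger, A. {\it Metric spaces of non-positive
curvature}. Springer-Verlag, Berlin, 1999.

\item Deimling, K. {\it Nonlinear functional analysis}. Springer-Verlag, Berlin,
1985.

\item Hatcher, A. {\it Algebraic topology}. Cambridge University Press,
Cambridge, 2002.

\item Lafont, J.-F. {\it Rigidity result for certain 3-dimensional singular
spaces and their fundamental groups}. Geom. Dedicata 109 (2004), pp. 197--219.
arXiv:math/0409586.

\item Lafont, J.-F. {\it Strong Jordan separation and applications to rigidity}.
J. London Math. Soc. (2) 73 (2006), pp. 681--700. arXiv:math/0410476.

\item Lafont, J.-F. {\it Diagram rigidity for geometric amalgamations of free
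groups}. J. Pure Appl. Algebra 209 (2007), pp. 771--780. arXiv:math/0506518.

\item Lafont, J.-F. {\it Rigidity of hyperbolic P-manifolds: a survey}.
arXiv:math/0510259.

\item Lafont, J.-F. {\it A boundary version of Cartan-Hadamard and applications
to rigidity}. arXiv:math/0606629.

\item Lafont, J.-F. {\it A note on strong Jordan separation}. Publ. Mat. 53
(2009), pp. 515--525. arXiv:0807.5139.

\item Sierpinski, W. {\it Un th\'eor\`eme sur les continus}. T\^ohoku Math. J.
13 (1918), pp. 300--303.

\end{enumerate}

\end{document}
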